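\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\def\co{\mathrm{conv}}

\title{Minimum number of Tverberg partitions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that any $3r-2$ points in the plane have at least $((r-1)!)^2/r^{O(1)}$ Tverberg partitions into $r$ parts. This is the planar case of Sierksma's conjecture up to a polynomial factor. For large $r$, we also prove the conjectured bound itself for all sets that are not close to a union of three clusters.
\end{abstract}

Let $M$ be a set of $(d+1)(r-1)+1$ points in $\mathbb R^d$. A {\it Tverberg partition} of $M$ is an unordered partition into $r$ parts whose convex hulls have a common point. We write $T(M)$ for the number of such partitions. Birch \cite{Bi} proved that $T(M)\ge 1$ in the plane, and Tverberg \cite{Tv} proved it in all dimensions.

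Take a tiny cluster of $r-1$ points at each vertex of a simplex, and one more point at its center. In a Tverberg partition of this set, the center is a part and every other part has one point from each cluster. Thus $T(M)=((r-1)!)^d$. In 1979, Sierksma suggested that this is the minimum (see Conjecture 4.1 in \cite{BS}):

\begin{conj}
Any $(d+1)(r-1)+1$ points in $\mathbb R^d$ have at least $((r-1)!)^d$ Tverberg partitions.
\end{conj}

Many other sets attain the same value \cite{BLN,Wh}. The only nontrivial case that has been confirmed is $d=2$, $r=3$, by Hell \cite{H2}; Sober\'on \cite{So} gave an elementary proof. Lower bounds were obtained by Vu\v{c}i\'c and \v{Z}ivaljevi\'c \cite{VZ}, by Hell \cite{H1}, whose bound in the plane is $(r-2)!$, and by M.~and P.~Blagojevi\'c \cite{BB}. For large $r$, the strongest bound is that of the recent preprint \cite{As}: $T(M)\ge ((r-1)!)^de^{-Cdr}$ with an absolute constant $C$.

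In this note we show that in the plane the exponential loss can be replaced by a polynomial one.

\begin{theorem}\label{thm1}
If $r$ is sufficiently large, then any set $M$ of $3r-2$ points in the plane satisfies
$$T(M)\ge r^{-40}\,((r-1)!)^2.$$
\end{theorem}

Hence the minimum of $T(M)$ in the plane is $((r-O(1))!)^2$. We did not try to optimize the exponent. We also show that a large counterexample to the conjecture would have to resemble Sierksma's example.

\begin{defin}
A set of $3r-2$ points in the plane is {\it $\varepsilon$-clustered} if it has three disjoint subsets of size at least $(1-\varepsilon)r$ such that all the triangles with one vertex in each subset have a common point.
\end{defin}

\begin{theorem}\label{thm2}
For any $\varepsilon>0$ there is $\gamma>0$ such that the following holds for all sufficiently large $r$. If a set $M$ of $3r-2$ points in the plane is not $\varepsilon$-clustered, then $T(M)\ge(1+\gamma)^r((r-1)!)^2$.
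\end{theorem}

We do not prove the exact planar conjecture: for clustered sets, the polynomial gap remains.

Our argument has some resemblance to the method by which Kupavskii, Volostnov and Yarovikov \cite{KVY} found the minimum number of partial triangulations. They view the set from an apex, record its structure in a characteristic vector that survives moving the points along the rays from the apex, and compare the set with the extremal one subclass by subclass. Like them, we view the set from an apex. The main difficulty is that the apex is not given, and we have to find it by a topological argument. We prove Theorem~\ref{thm1} in Section~\ref{sec1} and Theorem~\ref{thm2} in Section~\ref{sec2}.

\section{Proof of the lower bound}\label{sec1}

Put $k=r-1$ and $n=3k+1$. A sufficiently small perturbation creates no new Tverberg partitions and does not make a set $\varepsilon$-clustered, because both conditions are closed. So in both theorems we assume that no three points of $M$ are collinear, no two lie on a vertical line, and no point outside $M$ lies on three lines spanned by $M$.

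Triangles and half-planes are closed, and triangles are called disjoint if their vertex sets are. A set of $3j+1$ points is {\it deep} at a point $o$ if it has at least $j+1$ points in every half-plane containing $o$. The first lemma is a variant of Birch's argument \cite{Bi}.

\begin{lemma}\label{complete}
Let $\tau$ be a family of disjoint triangles of $M$ that contain $o$. Assume that the set $L$ of the remaining points is deep at $o$. Then some Tverberg partition of $M$ contains all but at most four triangles of $\tau$.
\end{lemma}

\begin{proof}
Let $|L|=3j+1$. The points at which $L$ is deep form the intersection of the convex hulls of all $(2j+1)$-subsets of $L$. Intersect this set with the triangles of $\tau$, and take an extreme point $o'$ of the result. It is either a point of $M$ or the crossing of two segments with four distinct endpoints in $M$. Let $S$ be the set of these one or four points. Move to $L$ the triangles of $\tau$ that have a vertex in $S$. The enlarged set $L$ is still deep at $o'$.

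We take the point, or the two segments, as parts of the partition. Let $q_1,\ldots,q_{3s}$ be the points of $L\setminus S$ in the counter-clockwise order around $o'$. Any half-plane whose boundary passes through $o'$ and avoids $M\setminus\{o'\}$ contains at least $s$ of them. Therefore the angle from $q_i$ to $q_{i+s}$ (indices modulo $3s$) is at most $\pi$. So the triangles $q_iq_{i+s}q_{i+2s}$, $1\le i\le s$, contain $o'$ and complete the partition.
\end{proof}

Here is the idea behind the next definitions. Three rays from an apex $o$ cut $M$ into three classes of size $k$, and we treat the classes as if they were Sierksma's clusters. Some triangles then miss $o$. Each of them has a vertex that is useless in this triangle, but may be useful in another one. We will keep track of the supply of such vertices and of the demand for them.

Fix any point $o$. For $p\in M$, let $\alpha_o(p)\in[0,2\pi)$ be the counter-clockwise angle from the upward vertical ray at $o$ to the ray $op$; if $p=o$, put $\alpha_o(p)=0$. List the points as $p_0,\ldots,p_{3k}$ by increasing angle, breaking ties by a fixed order on $M$. We call $p_k$ the {\it pivot}, and we define the {\it classes}
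$$C_1=\{p_0,\ldots,p_{k-1}\},\quad C_2=\{p_{k+1},\ldots,p_{2k}\},\quad C_3=\{p_{2k+1},\ldots,p_{3k}\}.$$
Indices of classes are taken modulo $3$.

A {\it frame} is a pair $0\le\varphi_1\le\varphi_2\le2\pi$. Its three {\it rays} $0,\varphi_1,\varphi_2$ cut the circle of directions into the arcs $A_1=[0,\varphi_1]$, $A_2=[\varphi_1,\varphi_2]$, $A_3=[\varphi_2,2\pi]$. A frame is {\it compatible} with $o$ if $\alpha_o(C_i)\subset A_i$ for all $i$. A point $z$ {\it fits} $C_i$ if the opposite direction $\alpha_o(z)+\pi$ lies in $A_i$ for some compatible frame.

A triangle is {\it rainbow} if it has one vertex in each class. A partition into such triangles is also called rainbow. The directions of the vertices of a rainbow triangle, taken in the order of the classes, cut the circle into three {\it gaps}. If all gaps are at most $\pi$, then the triangle contains $o$. Otherwise we call it {\it open}. The two vertices that bound the gap greater than $\pi$ form its {\it base}, and the third vertex is {\it loose}.

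A family of disjoint rainbow triangles is {\it balanced} if each loose vertex can be assigned to a class that it fits so that, for each $i$, the number of vertices assigned to $C_i$ equals the number of loose vertices that belong to $C_i$.

\begin{lemma}\label{exchange}
Let $Q\subset M\setminus\{o\}$ consist of equally many points from each class. Then the number of balanced rainbow partitions of $Q$ is at most the number of partitions of $Q$ into triangles that contain $o$.
\end{lemma}

\begin{proof}
We first make an observation in the spirit of Bukh's proof \cite{Bu} of the Boros--F\"uredi theorem. Let $x\in C_{i+1}$, $y\in C_{i+2}$ be the base of an open triangle, and let $z$ fit $C_i$. Take a frame witnessing this, and rotate the circle so that $A_i=[0,\beta]$. Identifying points with their directions, we have $\beta\le x$, $x+\pi<y\le2\pi$ and $\pi\le z\le\pi+\beta$. Hence
$$x<z<y,\qquad z-x\le\pi,\qquad y-z\le\pi.$$
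So the triangle $xzy$ contains $o$. It has no vertex in $C_i$, and so it is not rainbow. Moreover, it determines the base: $x$ is its first vertex in $C_{i+1}$, and $y$ is its last vertex in $C_{i+2}$.

Split the rainbow partitions of $Q$ into subclasses according to the set of triangles that are not open and the set of bases. If the partitions in a subclass have $t_i$ loose vertices in $C_i$, then the subclass has $t_1!\,t_2!\,t_3!$ members. Assume that one of them is balanced, and fix the assignment. For each $i$, match the $t_i$ vertices assigned to $C_i$ with the $t_i$ bases that avoid $C_i$ in all possible ways. Together with the triangles that are not open, this gives $t_1!\,t_2!\,t_3!$ distinct partitions into triangles containing $o$. Each of them determines the subclass, and the lemma follows by summation.
\end{proof}

The {\it standard frame} at $o$ has $\varphi_1=\alpha_o(p_k)$, and
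$$\varphi_2=\alpha_o(p_{2k})\ \text{ if }\alpha_o(p_0)>0,\qquad \varphi_2=\alpha_o(p_{2k+1})\ \text{ if }\alpha_o(p_0)=0.$$
Define the {\it characteristic vector} $\chi_o\in\{1,2,3\}^M$ by putting $\chi_o(p)=1,2$ or $3$ if the direction $\alpha_o(p)+\pi$ lies in $[0,\varphi_1)$, $[\varphi_1,\varphi_2)$ or $[\varphi_2,2\pi)$, respectively. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. For each of the $(k!)^2$ rainbow partitions $\sigma$ of $M\setminus\{p_k\}$, put
$$V_o(\sigma)=e_{\chi_o(p_k)}+\sum_{z\text{ loose}}\big(e_{\chi_o(z)}-e_{i(z)}\big),$$
where $i(z)$ is the index of the class of $z$. This is an integer point of the plane $x_1+x_2+x_3=1$. Fix a point $c$ of this plane that has positive coordinates and lies on no line through two integer points.

We now let $o$ move. Consider the arrangement formed by the lines spanned by $M$ and the vertical lines through the points of $M$. On each of its faces (vertices, edges and cells), the classes, the characteristic vector and the map $V_o$ are constant, so we may index them by faces. For any two incident faces $G,G'$, fix a permutation $g_{GG'}$ of $M$ that maps each class at $G$ onto the same class at $G'$ and fixes every point whose class does not change. We choose them so that $g_{G'G}=g_{GG'}^{-1}$. These permutations map rainbow partitions to rainbow partitions.

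A {\it flag} is a triple $(v,E,F)$ of a vertex, an edge and a cell that are pairwise incident. There are $O(n^4)$ flags. Given a flag and a rainbow partition $\sigma$ at $v$, apply $g_{vE}$, $g_{EF}$, $g_{Fv}$ repeatedly until we return to $\sigma$ at $v$. The values of $V$ along the way are the vertices of a closed polygon. We call $\sigma$ {\it critical} for the flag if $c$ lies in the convex hull of this polygon.

\begin{lemma}\label{winding}
There are at least $(k!)^2/3$ pairs consisting of a flag and a partition that is critical for it.
\end{lemma}

\begin{proof}
Let $R$ be the ray from $c$ in the direction $(1,1,-2)$. It contains no integer points. For incident faces $G,G'$, let $f(G,G')$ be the number of signed crossings of $R$ with the segments from $V_G(\sigma)$ to $V_{G'}(g_{GG'}\sigma)$, summed over all $\sigma$. Then $f(G',G)=-f(G,G')$.

View each flag as a triangle of the barycentric subdivision, and add up $f$ counter-clockwise along its three sides. We get the sum of the winding numbers around $c$ of the polygons of this flag. A polygon that comes from $m$ partitions at $v$ has $3m$ sides, and it contributes only if these partitions are critical. So the result is at most three times the number of critical partitions in absolute value.

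When we add up over all flags, everything cancels except for the sum of $f$ along the cycle of unbounded edges and cells. It remains to show that this sum is $\pm(k!)^2$.

Let $o$ run along a very large circle, from which $M$ is seen at a small angle. If the upward ray from $o$ misses $\co(M)$, then $A_2$ lies within this small angle, and $\chi_o$ does not take the value $2$. If the ray meets $\co(M)$, then $\chi_o$ is constant on $M$. Its value is $1$ if $\varphi_1>\pi$, it is $2$ if $\varphi_1<\pi<\varphi_2$, and it is $3$ if $\varphi_2<\pi$. As $o$ passes under $M$ from left to right, this value changes once from $1$ to $2$, and then once from $2$ to $3$.

If $\chi_o$ omits the value $i$, then the $i$-th coordinate of $V_o$ is nonpositive. On $R$ we have $x_1,x_2>0$, and so only the step from $1$ to $2$ can contribute. At this step, each of the $(k!)^2$ segments goes from a point with $x_2,x_3\le0$ to a point with $x_1,x_3\le0$. All such segments cross $R$, and they do so in the same direction.
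\end{proof}

\begin{lemma}\label{local}
If $\sigma$ is critical for a flag $(v,E,F)$, then it has a subfamily $\sigma_0$ of at least $k-30$ triangles with the following properties. It is balanced at $v$, it does not use $v$ as a vertex, and the set $L$ of the points of $M$ not used by $\sigma_0$ is deep at $v$.
\end{lemma}

\begin{proof}
The notation $p_0,\ldots,p_{3k}$ and $C_i$ refers to the apex $v$. Put $\alpha_i=\alpha_v(p_i)$.

We first describe the frames near $v$. For $G\in\{v,E,F\}$, let $o$ tend to $v$ along a segment in $G$. Then $\alpha_o(p)$ tends to some $\alpha_G(p)\in[0,2\pi]$, and $p$ lies on the closed ray from $v$ in this direction. We have $\alpha_G(p)=\alpha_v(p)$ unless $p=p_0$ and $\alpha_0=0$. It follows that the standard frame tends to a frame $\varphi^G$ in the following box $\Phi$, which is the same for all three faces:
$$\Phi=\begin{cases}
\{\alpha_k\}\times\{\alpha_{2k}\}&\text{if }\alpha_0>0,\\
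\{\alpha_k\}\times[\alpha_{2k},\alpha_{2k+1}]&\text{if $p_0$ is straight above $v$, and $F$ is on the right},\\
[\alpha_k,\alpha_{k+1}]\times\{\alpha_{2k+1}\}&\text{if $p_0$ is straight above $v$, and $F$ is on the left},\\
[\alpha_k,\alpha_{k+1}]\times[\alpha_{2k},\alpha_{2k+1}]&\text{if }p_0=v.
\end{cases}$$
All frames in $\Phi$ are compatible with $v$. We identify a half-plane whose boundary passes through $v$ with its closed half-circle of directions. An inspection of the four cases gives the following.

\smallskip
$(*)$ If such a half-plane contains the arc $A_i$ of a frame in $\Phi$, then it contains $C_i$ and a point of $\{p_0,p_k,p_{2k},p_{2k+1}\}\setminus C_i$.
\smallskip

Next, we construct $\sigma_0$. Let $D$ consist of $p_0,p_k,p_{k+1},p_{2k},p_{2k+1}$ and of all pairs of points of $M\setminus\{v\}$ that are collinear with $v$. Then $|D|\le9$. A point outside $D$ has the same class at $v$, $E$ and $F$. Hence the family $\sigma_1$ of the triangles of $\sigma$ with no vertex in $D$ is common to all partitions along the polygon. Its open triangles and loose vertices are the same at all three faces. Apart from $\sigma_1$, each of these partitions has at most $8$ triangles, because its pivot is in $D$.

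Write $c$ as a convex combination of the vertices of the polygon. This gives
\begin{equation}\label{eqc}
c=U+\sum_{z\text{ loose in }\sigma_1}\big(w(z)-e_{i(z)}\big),
\end{equation}
where $U$ is the average contribution of the pivot and of the triangles outside $\sigma_1$. Each $w(z)$ is a probability vector, and $w_i(z)>0$ only if $\alpha_v(z)+\pi\in A_i$ for some frame in $\Phi$. Among all the systems of vectors $w(z)$ with these properties and with the same sum, take an extreme one. The sum imposes only two independent equations, so all but at most two of the $w(z)$ are then basis vectors.

For each $z$ with $w(z)=e_l$, draw an edge from $i(z)$ to $l$ in a directed multigraph on $\{1,2,3\}$. By \eqref{eqc}, the positive differences between in-degrees and out-degrees add up to less than $1+8+2$, that is, to at most $10$. So the edges split into directed cycles and at most $10$ paths of length at most two. Let $\sigma_0$ consist of the triangles of $\sigma_1$ that are not open and of those whose edges lie in the cycles. Then $\sigma_0$ is balanced and contributes zero to \eqref{eqc}. We have $D\subset L$ and $|L|=3j+1$, where $j\le8+2+20=30$.

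It remains to show that $L$ is deep. By \eqref{eqc}, each coordinate $c_i$ is an average of quantities of the following form. Take a face $G$ of the flag and a partition of $L$ into the pivot and $j$ triangles that are rainbow at $G$. Call the pivot and the loose vertices {\it free}. Let $t_i$ be the number of loose vertices in the $i$-th class at $G$. The quantity is
$$B_i=\sum_{z\text{ free}}w_i(z)-t_i,$$
where $w(z)$ is a probability vector, and $w_l(z)>0$ only if $\alpha_G(z)+\pi\in A_l$ for some frame in $\Phi$. When measured with $\alpha_G$, the gap at a base is at least $\pi$, and the gaps of a triangle that is not open are at most $\pi$.

Assume that a half-plane $H$ with $v$ on its boundary contains at most $j$ points of $L$. By $(*)$, it contains no arc of a frame in $\Phi$, and so it never contains two rays of such a frame. Since $\Phi$ is a box, two of the three rays stay outside $H$ for all frames in $\Phi$. Let $A_i$ be the arc bounded by these two rays. By continuity, either $A_i\cap H=\emptyset$ for all frames in $\Phi$, or $A_i\supset H$ for all of them. We need one more observation.

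\smallskip
$(**)$ If all three rays of $\varphi^G$ are outside $H$, so that $H\subset A_l$ for some $l$, then $t_l=0$ and no free point has its direction $\alpha_G$ in $H$.
\smallskip

Indeed, the other two arcs together are shorter than $\pi$, so they cannot contain the gap at a base. Thus the loose vertices lie in these two arcs, while the pivot lies on a ray.

Suppose that $A_i\supset H$ for all frames. Then $(**)$ applies with $l=i$. The direction opposite to any free point $z$ lies in $H$, which is disjoint from the other two arcs of every frame in $\Phi$. Hence $w_i(z)=1$ and $B_i\ge1$. This gives $c_i\ge1$, a contradiction.

Suppose that $A_i\cap H=\emptyset$ for all frames. Then $w_i(z)>0$ only if $\alpha_G(z)\in H$. If the third ray of $\varphi^G$ is outside $H$, then $B_i\le0$ by $(**)$. Assume that it is in $H$. Every triangle that is not open has a vertex in $H$. Consider a base that has a vertex in the $i$-th class. Its gap starts in $A_i$, has length at least $\pi$, and does not go beyond the third ray. So the other vertex of this base lies in $H$. We have found $j-t_i$ points of $L$ in $H$ that are not free, and therefore
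$$j\ge|H\cap L|\ge j-t_i+\sum_{z\text{ free}}w_i(z)=j+B_i.$$
Thus $B_i\le0$ in all cases. This gives $c_i\le0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{winding}, some flag $(v,E,F)$ has $\Omega((k!)^2/n^4)$ critical partitions. Apply Lemma~\ref{local} to each of them. A partition is determined by $\sigma_0$ up to $(30!)^2$ choices. Applying Lemma~\ref{exchange} to $M\setminus L$ for each $L$, we get $\Omega((k!)^2/n^4)$ different families $\tau$. Each consists of at least $k-30$ disjoint triangles containing $v$ and leaves a set that is deep at $v$.

Lemma~\ref{complete} turns each $\tau$ into a Tverberg partition in which at most $35$ parts are not from $\tau$. Given this partition, we can choose these parts in $O(k^{35})$ ways, and then recover $\tau$ in $O(1)$ ways. Hence $T(M)=\Omega((k!)^2/k^{39})$.
\end{proof}

\section{Nearly extremal point sets: proof of Theorem~\ref{thm2}}\label{sec2}

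Here we choose the apex differently: it will be the deepest point for suitable weights on $M$. The {\it depth} of a point with respect to a probability measure is the smallest measure of a half-plane containing it. The next lemma is a continuous form of the estimate of Boros and F\"uredi \cite{BF}. We include the proof because we need the error term.

\begin{lemma}\label{bf}
A probability measure $\mu$ with a positive density on the plane has a unique point $o$ of maximum depth. Let $\frac12-a$ be its depth, and let $\theta$ be the probability that the triangle on three independent random points contains $o$. Then $0\le a\le\frac16$ and
$$\theta\ge\tfrac29+\left(a-\tfrac16\right)^2.$$
Moreover, there are three disjoint open angles at $o$, each of measure at least $2a$, such that any triangle with one vertex in each of them contains $o$.
\end{lemma}

\begin{proof}
The depth is continuous and tends to zero at infinity, so it has a maximum point $o$. The half-planes through $o$ of measure $\frac12-a$ cover the plane, since otherwise a small shift of $o$ would increase the depth. If $a>0$, no two of them are opposite, and if $a=0$, all half-planes through $o$ qualify. In either case, the interiors of some three of them cover everything except $o$. So $a\le\frac16$, and all other points have smaller depth. The complements of the pairwise unions of these three half-planes are the required angles.

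Let $m$ be the distribution of the direction from $o$ to a random point. Let $h(\varphi)$ be the measure of the half-plane to the left of the direction $\varphi$, and put $g=h-\frac12$ and $ds=dm(\varphi)+dm(\varphi+\pi)$. Then $dh=dm(\varphi+\pi)-dm(\varphi)$, and so $|dg|\le ds$. Integrating over the circle, we have $\int ds=2$, $\int g\,ds=0$ and $\int h^2dh=0$. Almost surely, a triangle that misses $o$ has exactly one vertex with the other two to its left. Thus
$$\theta=1-3\int h^2dm=1-\frac32\int h^2ds=\frac14-\frac32\int g^2ds.$$
We have $|g|\le a$, and $g$ takes the values $-a$ and $a$ alternately at six directions, given by the three half-planes and their opposites. Therefore
$$\int(a^2-g^2)\,ds\ge6\int_{-a}^a(a^2-u^2)\,du=8a^3.$$
This gives $\theta\ge\frac14-3a^2+12a^3=\frac29+(1+12a)(a-\frac16)^2$.
\end{proof}

We now choose the weights so that all points of $M$ are used equally often by the triangles containing $o$. The map in the proof is modelled on Sinkhorn's matrix scaling.

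\begin{lemma}\label{weights}
There are a point $o$, positive weights $y_p$, $p\in M$, with sum $1$, numbers $a\ge0$ and $\theta\ge\frac29+(a-\frac16)^2$, and a symmetric function $x\ge0$ on $M^3$ with the following properties.
\begin{enumerate}
\item[(i)] We have $x(p,p',p'')\le\frac n{3\theta}y_py_{p'}y_{p''}$, and $x(p,p',p'')=0$ unless $o\in\co\{p,p',p''\}$.
\item[(ii)] For each $p$ we have $3\sum_{p',p''}x(p,p',p'')=1$. In particular, the total weight of $x$ is $n/3$.
\item[(iii)] There are sets $X_1,X_2,X_3\subset M$ of size at least $16a^3n/\theta$ such that $o\in\co\{p,p',p''\}$ whenever $p\in X_1$, $p'\in X_2$, $p''\in X_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta>0$, and let $\mu_p$ be the Gaussian measure with center $p$ and covariance $\eta I$. For a probability vector $y$, apply Lemma~\ref{bf} to $\sum y_p\mu_p$. The deepest point $o$ is unique and has depth at least $\frac13$, so it depends continuously on $y$. Let $q(p,p',p'')$ be the probability that $o$ lies in the triangle on independent samples of $\mu_p,\mu_{p'},\mu_{p''}$. Put $d_p=\sum y_{p'}y_{p''}q(p,p',p'')$, so that $\theta=\sum y_pd_p$.

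Map $y$ to the probability vector proportional to $(1/(d_p+\eta))_p$. By Brouwer's theorem, this map has a fixed point. At this point $y_p(d_p+\eta)=(\theta+\eta)/n$ for all $p$.

Let $\eta\to0$. The point $o$ stays bounded, and we pass to a subsequence along which $o,y,a,q$ and the $\mu_p$-measures of the three angles converge. In the limit $y_pd_p=\theta/n$, and $q$ vanishes on the triples whose convex hull misses $o$. So $x=\frac n{3\theta}y_py_{p'}y_{p''}q$ satisfies (i) and (ii).

Let $X_i$ be the set of points $p$ for which the $\mu_p$-measure of the $i$-th angle has a positive limit. Then $q>0$ on $X_1\times X_2\times X_3$, and $|X_i|=\frac n\theta\sum_{p\in X_i}y_pd_p\ge\frac n\theta\cdot2(2a)^3$.
\end{proof}

\begin{lemma}\label{count}
With $\theta$ as in Lemma~\ref{weights}, we have
$$T(M)\ge(k!)^2\,(9\theta/2)^k\exp\big(-O(n^{7/8}\log n)\big).$$
\end{lemma}

\begin{proof}
Set aside the points with $y_p>n^{-7/8}$, the point $o$ if it is in $M$, and the pairs of other points that are collinear with $o$. These are $O(n^{7/8})$ points. Fix a line $\ell$ through $o$ that avoids the remaining points. Order them as they are met by a line that starts at $\ell$ and makes a half-turn around $o$. In this section the characteristic vector has two values: it records the side of $\ell$ for each point. Three points span a triangle containing $o$ if and only if their values alternate.

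Cut the order into $\lceil n^{1/4}\rceil$ intervals of at most $2n^{3/4}$ points each. Split each interval into two {\it blocks} according to the value. Write $Y_B$ for the $y$-weight of a block $B$. A {\it type} is a triple of blocks from three different intervals with alternating values. There are $O(n^{3/4})$ types, and all triangles of any type contain $o$. Let $x_t$ be the total $x$-weight of the triples of type $t$. By (i),
\begin{equation}\label{eqx}
x_t\le\frac{2n}\theta\prod_{B\in t}Y_B.
\end{equation}
By (ii), the triples that use a point set aside have weight $O(n^{7/8})$. Each interval has $y$-weight at most $2n^{-1/8}$, so by (i) the same bound holds for the triples with two entries in one interval. Put $m_t=\lfloor x_t\rfloor$ and $m=\sum m_t$. Then $m=k-O(n^{7/8})$.

We want to take about $m_t$ triangles of each type and leave a deep set. Scale the triples of type $t$ to total weight $m_t$, and let $\nu(p)\le1$ be the total scaled weight of the triples containing $p$. For each block $B$, the number $u_B=\nu(B)=\sum_{t\ni B}m_t$ is an integer. Go through $B$ in order, and select a point whenever the integer part of the partial sum of $\nu$ increases. This selects $u_B$ points. Partition the set $W$ of all selected points into $m_t$ triangles of each type $t$.

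It suffices to test deepness on the half-planes $H$ whose boundary passes through $o$ and avoids $M\setminus\{o\}$. Each triple of positive weight meets $H$. Using (ii) for $x$, and then for $x$ with the scaled triples subtracted, we get
$$|H\cap M|\ge k+1,\qquad|H\cap M|-\nu(H)\ge n/3-m.$$
Call a triangle {\it double} for $H$ if it has two vertices in $H$; the other triangles have one. So the unused points form a deep set if and only if each $H$ has at most $|H\cap M|-k-1$ double triangles. The half-plane $H$ splits at most two blocks, and thus $|H\cap W|\le\nu(H)+2$. Therefore the number of double triangles, which is $|H\cap W|-m$, exceeds the allowed nonnegative value by at most $2$.

Let $H$ make a full turn. Divide the turn into $O(n^{1/4})$ ranges, in each of which the boundary passes the selected points of only one interval. A triangle has at most one vertex in this interval. Hence it is double on an initial or on a final part of the range, possibly empty. For each range, discard two triangles with the longest initial parts and two with the longest final parts, or as many as there are. Then each $H$ loses either at least two of its double triangles or all of them. So the set $L$ of unused points is now deep at $o$. We update $m_t$, $m$ and $u_B$; we still have $m=k-O(n^{7/8})$.

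There are $N=\prod_Bu_B!/\prod_tm_t!$ partitions of $M\setminus L$ with $m_t$ triangles of each type $t$. We have $\sum u_B=3m$ and $\sum Y_B\le1$. Stirling's formula, \eqref{eqx} and the concavity of the logarithm give
\begin{align*}
\log N&\ge\sum_Bu_B\log\frac{u_B}{Y_B}-2m-m\log\frac{2n}\theta-O(n^{3/4}\log n)\\
&\ge3m\log(3m)-2m-m\log\frac{2n}\theta-O(n^{3/4}\log n)\\
&\ge2\log k!+k\log\frac{9\theta}2-O(n^{7/8}\log n).
\end{align*}
Lemma~\ref{complete} turns each of these partitions into a Tverberg partition. Since $L$ is fixed and at most four triangles are lost, each Tverberg partition arises $O(n^{12})$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $\delta>0$ small in terms of $\varepsilon$, and apply Lemma~\ref{weights}. If $\theta\ge\frac29+\delta$, then Lemma~\ref{count} gives the theorem with $\gamma=4\delta$.

Otherwise $a\ge\frac16-\sqrt\delta$, and the sets from (iii) have size at least
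$$\frac{16\,(1/6-\sqrt\delta)^3}{2/9+\delta}\,n.$$
The fraction tends to $\frac13$ as $\delta\to0$, so we may assume that $|X_i|\ge(1-\varepsilon)r+3$ and $\varepsilon<1$. If a point $p\ne o$ belonged to two of these sets, then the third set would lie on the line $po$, which is impossible. Thus the sets $X_i\setminus\{o\}$ are disjoint, and $M$ is $\varepsilon$-clustered, contrary to the assumption.
\end{proof}

\end{document}
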